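\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A Cartan--Helgason theorem for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

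\begin{abstract}
We attach three $(q,t)$-densities on $K$ to an arbitrary compact symmetric space $G/K$, and integrate the Macdonald polynomials of $G$ against them. The first integral always vanishes off the linear span of the spherical weights. If the real roots are mutually orthogonal, it vanishes exactly off the spherical weights; the second integral does so whenever $G/K$ is quasi-split. In both cases the nonzero values are explicit products over roots. The third integral satisfies a root system analogue of the empty $2$-core condition. This gives a systematic construction of vanishing integrals, as asked for by Rains, which includes the exceptional types.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G/K$ be a compact symmetric space. The Cartan--Helgason theorem \cite{He} evaluates the integral over $K$ of an irreducible character of $G$: it is $1$ on an explicit set of ``spherical'' highest weights, and $0$ elsewhere. In \cite[Section 8]{R}, Rains conjectured analogues of this fact for Macdonald and Koornwinder polynomials, for several classical spaces. His densities were found one at a time. The paper ends with the problem of constructing such integrals systematically, and points to an obstacle: the single space $U(2n)/U(n)\times U(n)$ carries more than one of them.

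Most of those conjectures were proved by Rains and Vazirani \cite{RV}, using affine Hecke algebras. Their method does not itself give the nonzero values, and it reaches the split space $U(n)/O(n)$ only through conjugation of partitions, which has no counterpart for general root systems. Venkateswaran \cite{V} treated the Hall--Littlewood case $q=0$. Lee, Rains and Warnaar \cite{LRW} later conjectured identities of a new kind, in which the vanishing is governed by $2$-cores. All of these identities concern classical root systems.

In the present work we treat all root systems at once. Let $\fg=\fk\oplus\fp$ be the complexified Cartan decomposition. For a $K$-module $U$, let $(aU;q)$ be the class function $g\mapsto\prod_{j\ge0}\det(1-aq^jg|U)$ on $K$; several arguments denote a product. We multiply Haar measure on $K$ by one of
\begin{equation}\label{eq:dens}
\Delta_1=\frac{(q\fk;q)}{(t\fk;q)},\qquad
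\Delta_2=\frac{(q^2\fk,q\fp;q^2)}{(qt\fk,t\fp;q^2)},\qquad
\Delta_3=\frac{(q^2\fk,q\fp;q^2)}{(t\fk,qt\fp;q^2)}.
\end{equation}
The first two equal $1$ when $q=t$. These formulas are modelled on type $A$, where $\Delta_1$ gives the densities of Conjectures 1 and 3 of \cite{R}, $\Delta_2$ those of Conjectures 2 and 5, and $\Delta_3$ the Koornwinder parameters $\pm q^{1/2},\pm t^{1/2}$ of \cite{LRW}.

We prove that the Cartan--Helgason theorem holds for $\Delta_1$ when the real roots of $G/K$ are mutually orthogonal, and for $\Delta_2$ when $G/K$ is quasi-split, and we evaluate the nonzero integrals. The space $U(2n)/U(n)\times U(n)$ satisfies both hypotheses, which accounts for its two densities. For a split space, such as $Sp(2n)/U(n)$ or $E_8/D_8$, the result says that the normalized integral of $P_\lambda(;q,t)\Delta_2$ vanishes unless $\lambda=2\mu$, when it equals
\[
\prod_{\alpha>0}
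\frac{(t^{h_\alpha+1},qt^{h_\alpha-1};q^2)_{\ip{\mu}{\alpha^\vee}}}
{(t^{h_\alpha};q)_{2\ip{\mu}{\alpha^\vee}}},
\qquad h_\alpha=\ip{\rho}{\alpha^\vee}.
\]
The two hypotheses together cover every space with $G$ simple, except for some real Grassmannians and two of the twelve exceptional spaces. For these we obtain the linear part of the Cartan--Helgason condition, but not the parity part.

The proof uses no Hecke algebras. For $t=q^k$, Chalykh \cite{Ch} expresses $P_\lambda$ through a Baker--Akhiezer function, and Chalykh and Etingof \cite{CE} derive the norm formula from this by moving a contour to infinity. For our integrals the contour meets many poles. We organize the residues by a wall-crossing decomposition like that of Szenes and Vergne \cite{SV}. The main new point is Proposition \ref{prop:local}: the residues at a Weyl orbit of poles add up to an \emph{invariant} class in the top cohomology of the reflection arrangement, and such a class is unique up to scale.

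The paper is organized as follows. Section \ref{sec:not} fixes notation, and Section \ref{sec:main} states the results. Section \ref{sec:res} proves the invariance of residues. Sections \ref{sec:ct}--\ref{sec:val} treat inner involutions, and Section \ref{sec:outer} obtains the outer ones by a limit.

\section{Notation}\label{sec:not}

Let $G$ be a compact, simply connected, simple Lie group, with root system $R$, Weyl group $W$, weight lattice $X$ and coroot lattice $Y$. We identify $V=Y\otimes\R$ with its dual by an invariant inner product. Write $\lambda_\alpha=\ip{\lambda}{\alpha^\vee}$ and $h_\alpha=\rho_\alpha$. The characters of the complex torus $T=\operatorname{Hom}(X,\C^*)$ are written $x^\lambda$, and $q^\mu=\exp(\mu\log q)\in T$ for $\mu\in V$.

We take $0<q,t<1$. The Macdonald polynomials \cite{M} are the class functions $P_\lambda=\chi_\lambda+\sum_{\nu<\lambda}c_{\lambda\nu}\chi_\nu$ which are orthogonal for the density $(q\fg;q)/(t\fg;q)$ on $G$.

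A \emph{flat} $Z\subset V$ is an intersection of root hyperplanes. We write $R_Z$ for the set of roots orthogonal to $Z$, $W_Z$ for its Weyl group, and $w_Z$ for the linear map which is $1$ on $Z$ and $-1$ on $Z^\perp$.

\subsection*{Symmetric spaces}

For Cartan subalgebras and Cayley transforms, see \cite[Chapters VI--VIII]{Kn}. Let $\theta$ be an automorphism of $G$ with $\theta^2=1$, and let $K=G^\theta$. Choose a maximally split $\theta$-stable Cartan subalgebra, and a positive system such that $\theta$ makes negative every positive root that it does not fix. All such choices are conjugate, so the action of $\theta$ gives a well-defined involution $\vt$ of $X$.

A root is \emph{real} if $\vt\alpha=-\alpha$, and \emph{imaginary} if $\vt\alpha=\alpha$; these form the systems $R_{\rm re}$ and $R_{\rm im}$. The other positive roots come in pairs $\{\alpha,-\vt\alpha\}$. Let $R_{\rm cx}$ consist of the root with the larger $h_\alpha$ in each pair (either one, in case of a tie). The space is \emph{quasi-split} if $R_{\rm im}=\emptyset$, and \emph{split} if $\vt=-1$. A dominant weight is \emph{spherical} if
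\[
\vt\lambda=-\lambda\qquad\text{and}\qquad \lambda_\alpha\in2\Z\ \text{ for all }\alpha\in R_{\rm re}.
\]

\subsection*{Gradings}

A \emph{grading} of a root system of rank $r$ is a homomorphism $\eps$ from its root lattice to $\{\pm1\}$. It defines an inner involution $\theta_\eps$ of the Lie algebra, acting by $\eps(\alpha)$ on root spaces. Every inner involution is conjugate to one of these. Let $R_0$ and $R_1$ be the sets of \emph{compact} roots ($\eps=1$) and \emph{noncompact} roots ($\eps=-1$). We call $\eps$ split or quasi-split if $\theta_\eps$ is, and put
\[
\gamma_\eps(v)=\frac12\sum_{\alpha>0}\eps(\alpha)|\ip{\alpha}{v}|=\frac14\tr(\theta_\eps|\ad v|).
\]

\begin{lem}\label{lem:grad}
\begin{itemize}
\item[a.] We have $|R_1^+|-|R_0^+|\le r$. Equality holds iff $\eps$ is split, iff $R_1$ contains $r$ strongly orthogonal roots.
\item[b.] If $\eps$ is split on $R_Z$, then Cayley transforms in $R_Z$ give a Cartan subalgebra on which $\theta_\eps$ acts as $w_Z$. For $v\in Z$ we then have $\gamma_\eps(v)=\frac12\sum_{\alpha\in R^+\cap Z}\pm|\ip{\alpha}{v}|$, with sign $+$ exactly for the compact imaginary roots of that subalgebra.
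\item[c.] We have $\gamma_\eps\le0$ iff $\eps$ is quasi-split, iff $\eps$ is $W$-conjugate to $\alpha\mapsto(-1)^{\ip{\alpha}{\rho^\vee}}$. If $\eps$ is split, then $\gamma_\eps(v)<0$ for $v\ne0$.
\item[d.] If $\alpha_1,\dots,\alpha_r$ are strongly orthogonal, then $\frac12\sum_i\alpha_i^\vee\in\rho^\vee+Y$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the Iwasawa identity $\dim\fp-\dim\fk=\dim\mathfrak a-\dim\mathfrak m$, together with the fact that a maximally split Cartan subalgebra is reached by Cayley transforms in strongly orthogonal noncompact roots. For (b), compute the trace using the new Cartan subalgebra; only imaginary roots contribute.

For (c), suppose first that $\eps$ is not quasi-split. A maximally split Cartan subalgebra then has imaginary roots, all compact, so $\gamma_\eps$ takes a positive value.

Now let $\eps$ be quasi-split. We prove the inequalities on the compact part $Z$ of any $\theta_\eps$-stable Cartan subalgebra, by induction on $\dim Z$. If there is no noncompact imaginary root, the subalgebra is maximally split, so $\gamma_\eps=0$ on $Z$, and $Z=0$ in the split case. Otherwise, $\gamma_\eps$ is sublinear on each cone cut out by the noncompact imaginary roots. On the walls of such a cone the inequalities hold, by a Cayley transform and induction. The walls generate the cone unless it is a half-space $\alpha\ge0$. In that case all other imaginary roots are orthogonal to $\alpha$, so the missing generator has $\gamma_\eps(\alpha^\vee)=-1$. Finally, the grading by height is quasi-split, since its $\fp$ contains a regular nilpotent element, and all quasi-split inner involutions are conjugate.

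For (d), note that all lifts of $-1\in W$ to the simply connected group have the same square. The product of the standard lifts of the $s_{\alpha_i}$ has square $\prod_i\alpha_i^\vee(-1)$, while the lift in a principal $SL_2$ has square $(2\rho^\vee)(-1)$.
\end{proof}

\begin{rem}
The condition $\gamma_\eps\le0$ is the temperedness criterion of Benoist and Kobayashi \cite{BK}.
\end{rem}

\subsection*{The Baker--Akhiezer function}

Let $k\ge1$ be an integer, and put $m=k-1$. Write $[u]=q^{u/2}-q^{-u/2}$ for a number $u$, and $[\alpha+j]=q^{j/2}x^{\alpha/2}-q^{-j/2}x^{-\alpha/2}$. Set
\[
\delta_k(x)=\prod_{\alpha>0}\prod_{|j|\le m}[\alpha+j],\qquad
E(\xi)=\prod_{\alpha>0}\prod_{j=1}^m[\xi_\alpha-j].
\]
A function $f$ on $T$ is \emph{quasi-invariant} if $f(x)=f(s_\alpha x)$ whenever $\alpha\in R$ and $x^\alpha=q^j$ with $j\in\Z$, $|j|\le m$. We quote the following from \cite[Sections 3--5]{Ch}, where our $q$ is written $q^2$; see also \cite[Section 3]{CE}.

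\begin{thm}[Chalykh]\label{thm:BA}
There are quasi-invariant functions
\[
\psi_\xi(x)=x^\xi\sum_{\nu,\mu}c_{\nu\mu}x^\nu q^{\ip{\xi}{\mu}},\qquad \xi\in X,
\]
where $\nu$ runs over the weights in the convex hull of $Wm\rho$, and $\mu$ over the points of $m\rho^\vee+Y$ in the convex hull of $Wm\rho^\vee$, such that the coefficient of $x^{\xi+m\rho}$ is $E(\xi)$. They are determined by these properties, and have the following further ones.
\begin{itemize}
\item[a.] $\psi_{w\xi}(wx)=\psi_\xi(x)$ for $w\in W$.
\item[b.] $\psi_{s_\alpha\xi}=\psi_\xi$ if $|\xi_\alpha|\le m$.
\item[c.] If $\lambda$ is dominant and $\xi=\lambda+k\rho$, then $\Psi_\xi:=\sum_w\det(w)\psi_{w\xi}$ equals $E(\xi)\,\delta_k\,P_\lambda(;q,q^k)$.
\end{itemize}
More generally, for generic $\xi\in V_\C$, quasi-invariance and the support in $x$ determine $\psi_\xi$ up to a scalar.
\end{thm}

For a reducible root system, $\psi$ is the product over the components.

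\section{Vanishing integrals}\label{sec:main}

With the densities \eqref{eq:dens}, put
\[
I_i(\lambda)=\int_KP_\lambda(g;q,t)\Delta_i(g)\,dg\Big/\int_K\Delta_i(g)\,dg,
\]
and let
\[
a(h,l)=\frac{(t^{h+1};q)_l}{(qt^h;q)_l},\qquad
N(\lambda)=\prod_{\alpha\in R_{\rm cx}}\frac{a(h_\alpha,\lambda_\alpha)}{a(h_\alpha-1,\lambda_\alpha)}.
\]

\begin{thm}\label{thm:1}
For every $\theta$, we have $I_1(\lambda)=0$ unless $\vt\lambda=-\lambda$. If the positive real roots are mutually orthogonal, then $I_1(\lambda)=0$ unless $\lambda$ is spherical, in which case
\[
I_1(\lambda)=N(\lambda)\prod_{\alpha\in R_{\rm re}^+}
\frac{a(\lfloor h_\alpha/2\rfloor,\lambda_\alpha/2)\,a(\lfloor(h_\alpha-1)/2\rfloor,\lambda_\alpha/2)}{a(h_\alpha-1,\lambda_\alpha)}.
\]
\end{thm}

\begin{thm}\label{thm:2}
If $\theta$ is quasi-split, then $I_2(\lambda)=0$ unless $\lambda$ is spherical, in which case
\[
I_2(\lambda)=N(\lambda)\prod_{\alpha\in R_{\rm re}^+}
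\frac{(q^dt^{h_\alpha+1},q^{d+1}t^{h_\alpha-1};q^2)_{\lambda_\alpha/2}}{(q^dt^{h_\alpha};q)_{\lambda_\alpha}}.
\]
Here $d=1$ for $SU(2n+1)/S(U(n)\times U(n+1))$, and $d=0$ otherwise.
\end{thm}

\begin{thm}\label{thm:3}
If $-1\in W$ and $\theta$ is inner, then $I_3(\lambda)=0$ unless $\lambda+\rho\in W\rho+2X$.
\end{thm}

\begin{rem}
In Cartan's notation, the real roots are mutually orthogonal for AII, AIII, CII, DIII, EIII, EIV, EVII, FII, the spheres, and $SO(2n+2)/SO(2)\times SO(2n)$. The spaces AI, CI, EI, EII, EV, EVIII, FI and G are quasi-split, as is $SO(a+b)/SO(a)\times SO(b)$ for $|a-b|\le2$. For EVI, EIX and the remaining real Grassmannians, we do not obtain the parity condition. That condition can really fail for $\Delta_1$. For $SU(3)/SO(3)$ at $t=0$, we have $P_\rho=\chi_\rho+q$, and the Jacobi triple product gives $I_1(\rho)=q^3$.
\end{rem}

\begin{rem}
For $G\times G/G$ the three densities coincide, and $N(\lambda)$ is Macdonald's norm formula, proved by Cherednik \cite{C}.
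\end{rem}

\begin{rem}
For $GL_{2n}$, the condition $\lambda+\rho\in W\rho+2\Z^{2n}$ says that $\lambda$ has empty $2$-core, so Theorem \ref{thm:3} carries the vanishing pattern of \cite{LRW} to other types. It is nontrivial even for $\theta=1$, where it concerns the integral of $P_\lambda(;q,t)$ against the Macdonald weight with parameters $(q^2,t)$. We do not determine the nonzero values of $I_3$.
\end{rem}

\section{Invariance of residues}\label{sec:res}

In this section $R$ is any reduced root system, of rank $r=\dim V$. Let $H(R)$ be the $r$-th complex cohomology of the complement of the root hyperplanes in $V_\C$. A germ at $0$ of an $r$-form $\eta$ with poles on these hyperplanes has a class $[\eta]\in H(R)$. This class depends only on the homogeneous component of $\eta$ of degree $0$. It vanishes if the roots along which $\eta$ has poles do not span $V$.

For a one-dimensional flat $\ell$, take the class of $\eta$ in the directions $\ell^\perp$, at a nonzero point of $\ell_\C$, and then the residue at $0\in\ell_\C$. This defines a map $\partial_\ell\colon H(R)\to H(R_\ell)$. We use three known facts.
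\begin{itemize}
\item[(H1)] If $\partial_\ell c=0$ for all $\ell$, then $c=0$, since iterated residues detect $H(R)$ \cite{BV}.
\item[(H2)] If $\Pi$ is a two-dimensional flat, then $\sum_{\ell\subset\Pi}\partial_{\Pi\cap\ell^\perp}\partial_\ell c=0$. This is the residue theorem on $\mathbb P(\Pi_\C)$.
\item[(H3)] The space $H(R)^W$ is one-dimensional if $-1\in W$, and zero otherwise \cite{Br,FV}.
\end{itemize}

\begin{lem}\label{lem:H}
\begin{itemize}
\item[a.] If $\kappa\in H(R)^W$ is nonzero, then $\partial_\ell\kappa\ne0$ exactly when $\ell$ is spanned by a root.
\item[b.] Suppose $R$ is reducible, or is of rank at least $3$ and not $D_4$. If $\partial_\ell c$ is $W_\ell$-invariant for all $\ell$, then $c$ is $W$-invariant.
\end{itemize}
\end{lem}

\begin{proof}
(a) We use induction on $r$. By the K\"unneth formula, we may take $R$ irreducible. By (H3), $\partial_\ell\kappa=0$ unless $w_\ell\in W$. Since $-1\in W$, this means that $\ell$ is spanned by a root. By (H1), the residue is nonzero for some root, and hence for all roots of that length. If there are two lengths and $r=2$, apply (H2) to $V$. If there are two lengths and $r>2$, apply (H2) to the span of a long and a short root which are orthogonal. This plane contains no other root line, and the second residue in (H2) is injective on invariants by induction.

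(b) If $R=R'\times R''$, then (H1) for $R''$ shows that $c$ is $W(R')$-invariant, and symmetrically. So let $R$ be irreducible.

Suppose $-1\notin W$, so that $R$ is simply laced, and suppose $\partial_\ell c\ne0$. Then $w_\ell\in W$, and $R_\ell$ contains orthogonal roots $\alpha,\alpha'$. The plane $\Pi=\ell+\R\alpha$ is the fixed space of $w_\ell s_\alpha$, and so is a flat. By (a) and (H2), it contains another line $\ell'$ with $w_{\ell'}\in W$. Then $w_{\ell'}w_\Pi$ is the reflection in a root $\beta\in\Pi$ other than $\pm\alpha$. We have $\beta\notin\ell$, since $-1\notin W$, so $\beta\in\pm\alpha/2+\ell$. Likewise there is a root $\beta'\in\pm\alpha'/2+\ell$. The cosine of the angle between $\beta$ and $\beta'$ is $\pm3/4$, which is impossible. Thus $c=0$.

Suppose $-1\in W$, and let $\kappa$ be as in (a). Write $\partial_{\R\alpha}c=u(\alpha)\,\partial_{\R\alpha}\kappa$. The other residues of $c$ vanish, so it suffices to show that $u$ is constant. By (H2), $u(\alpha)=u(\beta)$ whenever $\alpha\perp\beta$ and their span contains no other root line.
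\begin{itemize}
\item In $D_{2n}$ ($n\ge3$), $E_7$ and $E_8$, the system $\alpha^\perp$ contains an $A_2$. Any root $\beta$ lies in this $A_2$ or is orthogonal to one of its roots, so $u(\beta)=u(\alpha)$.
\item In $B_n$, $C_n$ ($n\ge4$) and $F_4$, the orthogonal pairs of a long and a short root connect all the roots.
\item In $B_3$ we get $u(e_1\pm e_2)=u(e_3)$. In the plane spanned by $e_1,e_2$, the terms of (H2) for $\kappa$ are equal at $e_1$ and $e_2$, equal at $e_1\pm e_2$, nonzero, and of sum zero. So (H2) for $c$ gives $u(e_1)+u(e_2)=2u(e_3)$. Permuting the indices shows that $u$ is constant. The arrangement of $C_3$ is the same.\qedhere
\end{itemize}
\end{proof}

Now fix a grading $\eps$, a point $\mu\in V$ and a number $m\ge0$, and put
\[
J=\{\alpha\in R:|\ip{\alpha}{\mu}|\le m\}.
\]
Let $\eta$ be a germ of an $r$-form whose only poles are simple poles along the hyperplanes of $J\cap R_1$. Let $f=(f_w)_{w\in W}$ be holomorphic germs such that
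\begin{equation}\label{eq:gkm}
f_w\equiv f_{ws_\alpha}\pmod{w\alpha}\qquad(w\in W,\ \alpha\in J).
\end{equation}
Congruences of this form are familiar from \cite{GKM}.

\begin{prop}\label{prop:local}
The class $\Lambda(f)=\sum_{w\in W}[f_w\,w_*\eta]$ has the following properties.
\begin{itemize}
\item[a.] It is $W$-invariant.
\item[b.] It vanishes unless $\eps$ is split.
\item[c.] $\Lambda(hf)=h(0)\Lambda(f)$ for every holomorphic germ $h$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\pi_i$ be the product of the roots in $R_i^+$, let $W_0=W(R_0)$, and let $du$ be a constant volume form. Under $W_0$, the polynomial $\pi_1$ is invariant and $\pi_0$ is alternating.

First, (a) implies (b). An invariant class equals its average, so $\Lambda(f)$ is the $W$-average of a class $[g\,du/\pi_1]$ with $g$ holomorphic. Averaging over $W_0$ first, we may take $g$ divisible by $\pi_0$. Unless $\eps$ is split, all components of this form then have positive degree, by Lemma \ref{lem:grad}(a).

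We prove (a) and (c) by induction on $r$. Near a nonzero point of a line $\ell$, the terms with $w$ in a coset $W_\ell w'$ form a sum of the same kind for $R_\ell$. Its data are $w'\eps$, $w'\mu$ and $w'_*\eta$, and it depends on a parameter along $\ell$. So $\partial_\ell\Lambda(f)$ is $W_\ell$-invariant. By Lemma \ref{lem:H}(b), it remains to prove (a) for $A_1$, $A_2$, $B_2$, $G_2$ and $D_4$.

Choose the positive roots so that $\mu$ is dominant. Then $J\cap R^+$ is closed downward in the root order. Put $S=J\cap R_1^+$.

\emph{Suppose $|S|\le r$.} If $S$ does not span $V$, then $\Lambda(f)=0$. If it does, then $\Lambda(f)=\sum_wf_w(0)\,w_*[\eta]$, and $J$ contains all the simple roots. By \eqref{eq:gkm}, $f_w(0)$ is independent of $w$, which gives (a).

\emph{Suppose $|S|>r$.} Then $|R_1^+|>r$, so $(R,R_0)$ is one of
\[
(D_4,A_3),\qquad (B_2,A_1),\qquad (G_2,A_1^2),\qquad (D_4,A_1^4).
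\]
In the first case no three noncompact roots are mutually orthogonal. So all $\partial_\ell\Lambda(f)$ vanish, by (b) in rank $3$, and $\Lambda(f)=0$.

In the other three cases $\eps$ is split, and the positive compact roots are mutually orthogonal. The set $J$ contains a nonsimple positive root, hence a triple $\alpha,\alpha',\alpha+\alpha'$, hence a compact root $\beta$. Write $\eta=h\,du/\pi_1$, where $h$ is divisible by the roots of $R_1\setminus J$. Replacing $f_w$ by $f_w\,w(h)$, we may assume that $\eta=du/\pi_1$ and that \eqref{eq:gkm} holds for all $\alpha\in R_1\cup\{\beta\}$. We may also take the $f_w$ homogeneous, of degree $|R_1^+|-r=|R_0^+|$. Put
\[
g_w=\sum_{v\in W_0}\det(v)f_{wv},\qquad\text{so that}\qquad
|W_0|\,\Lambda(f)=\sum_w[g_w\,w_*\eta].
\]
Then $g_{wv}=\det(v)g_w$ for $v\in W_0$, the $g_w$ satisfy \eqref{eq:gkm} for $\alpha\in R_1$, and $g_w$ is divisible by $w\beta$. We claim that $g_w=c_w\,w(\pi_0)$ for scalars $c_w$. For $B_2$ this is now clear.

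For $G_2$, let $\alpha\in R_1$, and let $\alpha'\in R_1$ be orthogonal to it. Since $s_\alpha s_{\alpha'}=-1\in W_0$, we have $g_{ws_\alpha}=g_{ws_{\alpha'}}$. Hence $g_w-g_{ws_\alpha}$ is a multiple of the harmonic quadric $w(\alpha\alpha')$. The noncompact reflections generate $W$, so the Laplacian of $g_w$ is independent of $w$. It changes sign under $w\mapsto ws_\beta$, and so is zero. A harmonic quadric divisible by $w\beta$ is a multiple of $w(\pi_0)$.

For $D_4$, let $\beta'\ne\pm\beta$ be compact. It lies in four subsystems $A$ of type $A_2$, and $W_0$ permutes them. For each $A$, the reflection $s_{\beta'}$ is a product of noncompact reflections of $A$, so $f_w=f_{ws_{\beta'}}$ on the plane $wA^\perp$. Thus $g_w$ vanishes on these four planes. The restriction of $g_w$ to the hyperplane $w\beta'=0$ also vanishes on a fifth plane, namely $w\beta=0$. It has degree $4$, so it is zero. This proves the claim.

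Now $c_{wv}=c_w$ for $v\in W_0$, and \eqref{eq:gkm} gives $c_{ws_\alpha}=c_w$ for $\alpha\in R_1$. So $c_w$ is constant, and (a) follows.

Part (c) is clear for $r=1$, and when $H(R)^W=0$. Otherwise, let $h$ be a linear form vanishing on a root line $\ell$. By induction $\partial_\ell\Lambda(hf)=0$, so $\Lambda(hf)=0$ by (a) and Lemma \ref{lem:H}(a). Such forms generate the maximal ideal, and multiplication by a germ preserves \eqref{eq:gkm}.
\end{proof}

\section{Constant terms}\label{sec:ct}

Until Section \ref{sec:outer}, $\theta=\theta_\eps$ is inner. By \emph{case $i$} we mean the integral $I_i$, where $\theta$ is quasi-split in case 2, and $-1\in W$ in case 3. For fixed $q$, all our quantities are analytic in $t$ on $[0,1)$. It therefore suffices to take $t=q^k$, with $k$ as in the following table, which also defines $\sigma$ and $b$.
\[
\begin{array}{c|ccc}
\text{case}&k&\sigma&b\\\hline
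1&\text{any}&1&k\\
2&\text{odd}&-1&1\\
3&\text{even}&-1&0
\end{array}
\]
For $k=1$, cases 1 and 2 both give the classical integral. The letter $C$ denotes a constant independent of $\lambda$ and $\xi$, which may change from line to line.

By Weyl's integration formula, $I_i(\lambda)=C\,\CT(P_\lambda D_\eps)$, where
\[
D_\eps=\prod_{\alpha\in R}\ \prod_{\substack{0\le j\le m\\\eps(\alpha)\sigma^j=1}}(1-q^jx^\alpha).
\]
Put
\begin{equation}\label{eq:omega}
\omega_\eps=\frac{D_\eps}{\delta_k}
=C\prod_{\alpha\in R_0^+}[\alpha]\Big/\prod_{\alpha>0}\prod_{\substack{|j|\le m\\\eps(\alpha)\sigma^j=-1}}[\alpha+j],
\qquad
\omega=\sum_{\eps'\in W\eps}\omega_{\eps'}.
\end{equation}
Note that $\omega_{w\eps}(wx)=\det(w)\,\omega_\eps(x)$.

For a flat $Z$, let $T_Z=\exp(Z_\C)$ and $T^Z=\exp(Z^\perp_\C)$. The roots outside $R_Z$ cut $Z$ into chambers. Let $c$ be a chamber, and $F$ a rational function on $T_Z$ with poles on level sets of roots. We write $\CT_cF$ for the average of $F(z\exp(-sv))$ over $z$ in the compact part of $T_Z$, where $v\in c$ and $s\gg0$. Summing over the chambers of $V$, define
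\[
\Phi(\xi)=\sum_c\CT_c(\psi_\xi\omega),\qquad\xi\in X.
\]
By Theorem \ref{thm:BA}(a), this equals $\CT_c(\Psi_\xi\omega)$ for any one chamber $c$. Parts (b) and (c) of that theorem then give
\begin{align}
\Phi(\xi)&=0&&\text{if $|\xi_\alpha|\le m$ for some root $\alpha$,}\label{eq:zero}\\
\Phi(\xi)&=C\,E(\xi)I_i(\lambda)&&\text{if $\xi=\lambda+k\rho$, where $C\ne0$.}\label{eq:PhiI}
\end{align}

Let $F$ be a rational function on $T$ with poles on the hypersurfaces $x^\alpha=q^j$, $|j|\le m$. Those with $\alpha\in R_Z$ have finitely many isolated points of intersection $p$ in $T^Z$. For generic $z\in T_Z$, set
\[
\Res_ZF(z)=\sum_p[F(p\exp(u)z)\,du]\in H(R_Z),\qquad u\in Z^\perp_\C.
\]
This is a rational function of $z$, with poles on level sets of roots.

\begin{lem}\label{lem:wall}
Choose a chamber $c_Z$ in each flat $Z$. There are linear functionals $n_Z$ on $H(R_Z)$, depending only on these choices, such that
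\[
\sum_c\CT_cF=\sum_Zn_Z(\CT_{c_Z}\Res_ZF).
\]
If $\Res_{Z'}F=0$ for all flats $Z'$ of codimension one in $Z$, then $\CT_c\Res_ZF$ is the same for all chambers $c$ of $Z$.
\end{lem}

\begin{proof}
Let $c,c'$ be adjacent chambers of $Z$. Their common wall $c''$ is a chamber of a flat $Z'$. Far out along $c''$, move the contour from $c$ to $c'$ in the direction $\ell=Z\cap Z'^\perp$. It meets only poles parallel to $Z'$, so the residue theorem gives
\[
\CT_c\Res_ZF-\CT_{c'}\Res_ZF=C\,\partial_\ell\CT_{c''}\Res_{Z'}F.
\]
Here $C$ depends only on orientations, on the volume forms, and on the degree of the covering $T^Z\times\exp(\ell_\C)\to T^{Z'}$. Starting from $Z=V$, use this identity to move every chamber to the chosen one, and proceed by descending induction on $\dim Z$.
\end{proof}

\begin{lem}\label{lem:growth}
If $\ip{\xi}{v}>b\,\gamma_{\eps'}(v)$ for some $v$ in the closure of a chamber $c$ of $Z$, then $\CT_c\Res_Z(\psi_\xi\omega_{\eps'})=0$.
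\end{lem}

\begin{proof}
We may take $v\in c$. Along $x\exp(-sv)$, each bracket $[\alpha+j]$ with $\alpha\notin R_Z$ grows like $e^{s|\ip{\alpha}{v}|/2}$. The function $x^{-\xi}\psi_\xi$ grows at most like $m$ such factors for each positive root. By \eqref{eq:omega}, the net number of factors for $\alpha$ in $x^{-\xi}\psi_\xi\omega_{\eps'}$ is $b\,\eps'(\alpha)$. So the function tends to zero, uniformly on the compact cycles which compute the residues.
\end{proof}

We now apply Section \ref{sec:res}. Write a point $p$ as $yq^\mu$, with $y$ in the compact torus and $\mu\in Z^\perp$. The roots
\[
R_p=\{\alpha\in R_Z:y^\alpha=1,\ \ip{\alpha}{\mu}\in\Z\}
\]
form a closed subsystem of $R_Z$ of full rank. For $\eps'\in W\eps$, we grade it by $\eps'_p(\alpha)=\eps'(\alpha)\sigma^{\ip{\alpha}{\mu}}$.

\begin{lem}\label{lem:orbit}
The total contribution to $\Res_Z(\psi_\xi\omega)$ of the pairs $(w\eps',wp)$, $w\in W(R_p)$, is a multiple of a class $\Lambda(f)$ for the root system $R_p$ with grading $\eps'_p$. In particular, $\Res_Z(\psi_\xi\omega)=0$ unless $w_Z\in W$. In case 1, the gradings $\eps'$ which are not split on $R_Z$ may be omitted from $\omega$ when computing $\Res_Z$.
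\end{lem}

\begin{proof}
Take $\eta=\omega_{\eps'}(p\exp(u)z)\,du$ and $f_w(u)=\psi_\xi(w(p)\exp(u)z)$. The poles of $\eta$ are as required, by \eqref{eq:omega}, and the pair $(w\eps',wp)$ contributes $[f_w\,w_*\eta]$. The congruences \eqref{eq:gkm} are the quasi-invariance of $\psi_\xi$. By Proposition \ref{prop:local}(b), the contribution vanishes unless $Z^\perp$ is spanned by strongly orthogonal roots which are noncompact for $\eps'_p$. The product of their reflections is $w_Z$. In case 1, they are also noncompact for $\eps'$.
\end{proof}

From now on we choose $c_Z$ so that its closure contains the orthogonal projection $\rho_Z$ of $\rho$ to $Z$. The functionals $n_Z$ then do not depend on $\xi$, $k$, $\eps$ or the case. Let $Z_0$ be the fixed space of $\vt\in W$ in cases 1 and 2, and let $Z_0=0$ in case 3. In cases 2 and 3, $w_{Z_0}$ is the longest element $w_0$.

\begin{prop}\label{prop:collapse}
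For every chamber $c$ of $Z_0$, we have
\[
\Phi(\xi)=n_{Z_0}\bigl(\CT_c\Res_{Z_0}(\psi_\xi\omega)\bigr).
\]
This holds in case 1 when $\xi-k\rho$ is dominant, and in cases 2 and 3 when $\xi$ is regular dominant. In case 2 with $\theta$ split, it holds for all dominant $\xi$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:orbit}, only flats with $w_Z\in W$ contribute to Lemma \ref{lem:wall}. For these,
\[
2\rho_Z=\rho+w_Z\rho=\sum_{\alpha>0,\ w_Z\alpha>0}\alpha.
\]
We apply Lemma \ref{lem:growth} with $v=\rho_Z$.

In cases 2 and 3, let $Z\ne Z_0$, so that the sum is nonempty. For regular dominant $\xi$, Lemma \ref{lem:grad}(c) gives $\ip{\xi}{\rho_Z}>0\ge b\gamma_{\eps'}(\rho_Z)$. In the split case 2, it gives $\ip{\xi}{\rho_Z}\ge0>b\gamma_{\eps'}(\rho_Z)$ for all dominant $\xi$.

In case 1 we may assume that $\eps'$ is split on $R_Z$. By Lemma \ref{lem:grad}(b),
\[
\ip{\xi}{\rho_Z}\ \ge\ \frac k2\sum_{\alpha>0,\ w_Z\alpha>0}\ip{\rho}{\alpha}
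\ \ge\ \frac k2\sum_{\alpha\in R^+\cap Z}\ip{\rho}{\alpha}\ \ge\ k\gamma_{\eps'}(\rho_Z).
\]
Suppose that equality holds throughout. Then $w_Z$ makes negative every positive root that it does not fix. Also, the Cartan subalgebra of Lemma \ref{lem:grad}(b) has no noncompact imaginary root, so it is maximally split. Since $\theta_{\eps'}$ is conjugate to $\theta$, this says that $w_Z=\vt$, that is, $Z=Z_0$.

Finally, let $Z'$ have codimension one in $Z_0$. In case 1, no $\eps'$ is split on $R_{Z'}$, whose rank exceeds that of $G/K$. In case 2 we have $w_{Z'}\notin W$, since $Z_0$ contains no root. So $\Res_{Z'}(\psi_\xi\omega)=0$, and the chamber is immaterial.
\end{proof}

\begin{prop}\label{prop:linear}
In cases 1 and 2, $I_i(\lambda)=0$ unless $\vt\lambda=-\lambda$.
\end{prop}

\begin{proof}
Let $v$ be the projection of $\lambda$ to $Z_0$, and let $\xi=\lambda+k\rho$. The vector $\rho_{Z_0}$ is the half-sum of $R_{\rm im}^+$, and $v$ is dominant for $R_{\rm im}$. By Lemma \ref{lem:grad}(b) and (c), every $\eps'$ that has not been omitted satisfies $b\gamma_{\eps'}(v)\le k\ip{\rho}{v}=\ip{\xi}{v}-\ip vv$. If $v\ne0$, apply Lemma \ref{lem:growth} to a chamber whose closure contains $v$.
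\end{proof}

\section{The split case}\label{sec:split}

In this section $-1\in W$, and we are in case 2 or 3. Thus $Z_0=0$, and in case 2 the involution $\theta$ is split. Write $\eps(\alpha)=(-1)^{\ip{\alpha}{\nu}}$ for a coweight $\nu$.

Suppose that a pair $(w\eps,p)$, with $p=yq^\mu$, gives a nonzero class in Lemma \ref{lem:orbit}. Then there are strongly orthogonal roots $\alpha_1,\dots,\alpha_r$ with $y^{\alpha_i}=1$ and $\ip{\alpha_i}{\mu+w\nu}$ odd. The product of their reflections is $-1$ and fixes $y$, so $y^2=1$. By Lemma \ref{lem:grad}(d), $\mu\in\rho^\vee-\nu+Y$. In particular $\mu$ is a coweight, so $R_p$ equals $R_y=\{\alpha:y^\alpha=1\}$.

Now $x^\xi$ contributes a factor $y^\xi q^{\ip{\xi}{\mu}}e^{\ip{\xi}{u}}$ at $p\exp(u)$. By Proposition \ref{prop:local}(c), we may drop $e^{\ip{\xi}{u}}$. Collecting the points with a given $y$, we obtain
\[
\Res_0(\psi_\xi\omega)=\sum_{y^2=1}y^\xi\Lambda_y(\xi),\qquad \Lambda_y(\xi)\in H(R_y)^{W(R_y)}.
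\]
Each $\Lambda_y(\xi)$ is a finite linear combination of functions $q^{\ip{\xi}{\mu}}$, with all exponents $\mu$ in one coset of $Y$, independent of $y$. Moreover, $\Lambda_{wy}(w\xi)=w_*\Lambda_y(\xi)$.

For $k=1$ and a split grading, $\Lambda_y(\xi)$ is a constant $\kappa_y$. In that case the classical Cartan--Helgason theorem says that $\sum_yy^\xi n_0(\kappa_y)$ is a nonzero multiple of the indicator function of $\rho+2X$. So $n_0(\kappa_y)=Cy^{-\rho}$, with $C\ne0$ independent of $y$. By (H3), $\kappa_y$ spans $H(R_y)^{W(R_y)}$.

In general we may therefore write $\Lambda_y(\xi)=\Phi_y(\xi)\kappa_y$. Put
\[
F_\tau(\xi)=\sum_{y^2=1}y^\tau\Phi_y(\xi),\qquad \tau\in X/2X.
\]
Then $F_{w\tau}(w\xi)=F_\tau(\xi)$. In the range of Proposition \ref{prop:collapse}, we have
\begin{equation}\label{eq:F}
\Phi(\xi)=C\,F_{\xi-\rho}(\xi),\qquad C\ne0.
\end{equation}

\begin{lem}\label{lem:div}
The Laurent polynomial $F_\tau$ is divisible by $[\xi_\alpha-j]$ whenever $\alpha\in R$, $|j|\le m$ and $j\not\equiv\tau_\alpha\pmod2$, except possibly when $j=0$ in case 3. Its exponents $\mu$ satisfy
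\[
|\ip{\zeta}{\mu}|\le\frac m2\sum_{\alpha>0}|\zeta_\alpha|\qquad\text{for all }\zeta\in V.
\]
\end{lem}

\begin{proof}
By equivariance, it suffices to prove divisibility for $\alpha$ simple and $j\ge0$. By \eqref{eq:zero} and \eqref{eq:F}, $F_\tau$ vanishes at all $\xi\in\tau+\rho+2X$ with $\xi_\alpha=j$ whose other simple coordinates are positive. These points are Zariski dense in the hypersurface $q^{\xi_\alpha}=q^j$.

For the bound, let $\xi=\lambda+k\rho$ with $\lambda$ dominant. On the compact torus, $\Psi_\xi=O(q^{-m\ip{\xi}{\rho^\vee}})$, and $\delta_k/\delta_1$ has no zeros. So the coefficients of $E(\xi)P_\lambda$ in the basis of characters satisfy the same bound. It follows that $\Phi(\xi)q^{m\ip{\xi}{\rho^\vee}}$ has at most polynomial growth. Let $\xi$ tend to infinity in $\tau+\rho+2X$, in a generic dominant direction $\zeta$. We find $\ip{\zeta}{\mu}\ge-m\ip{\zeta}{\rho^\vee}$ for each exponent $\mu$ of $F_\tau$. Equivariance gives the bound in the other chambers.
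\end{proof}

Let $N_\alpha$ be the number of values of $j$ allowed in the lemma. Widths of Newton polytopes add under multiplication. Hence $F_\tau\ne0$ implies
\begin{equation}\label{eq:width}
\sum_{\alpha>0}(N_\alpha-m)|\zeta_\alpha|\le0\qquad\text{for all }\zeta\in V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Here $m$ is odd, and $N_\alpha=m+(-1)^{\tau_\alpha}$. So \eqref{eq:width} says that $\gamma\le0$ for the grading $\alpha^\vee\mapsto(-1)^{\tau_\alpha}$ of $R^\vee$. By Lemma \ref{lem:grad}(c), $\tau\in W\rho+2X$. For $\xi=\lambda+k\rho$, we have $\xi-\rho\equiv\lambda+\rho\pmod{2X}$. Now use \eqref{eq:PhiI} and \eqref{eq:F}.
\end{proof}

\begin{prop}\label{prop:split}
In case 2 with $\theta$ split, we have for all $\xi\in X$
\[
\Res_0(\psi_\xi\omega)=C\prod_{\alpha>0}\prod_{\substack{|j|\le m\\ j\ \mathrm{odd}}}[\xi_\alpha-j]\ \sum_{y^2=1}y^\xi\kappa_y.
\]
\end{prop}

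\begin{proof}
Here $m$ is even, and $N_\alpha$ is $m$ or $m+1$ according as $\tau_\alpha$ is even or odd. By \eqref{eq:width}, $F_\tau=0$ for $\tau\ne0$, so $\Phi_y$ is independent of $y$. The displayed product divides $F_0$, and its Newton polytope already attains the bound of Lemma \ref{lem:div} in every direction. So the quotient is constant.
\end{proof}

\section{The nonzero values}\label{sec:val}

We return to cases 1 and 2, and write $Z=Z_0$ and $L=R_Z=R_{\rm re}$. Objects attached to the root system $L$ carry a superscript $L$. Assume $\vt\lambda=-\lambda$, let $\xi=\lambda+k\rho$, and fix $v\in c_Z$.

In both cases, the gradings $\eps'$ which are not split on $L$ may be omitted in Proposition \ref{prop:collapse}. In case 1 this is Lemma \ref{lem:orbit}. In case 2, Lemma \ref{lem:growth} removes $\eps'$ unless $\gamma_{\eps'}(v)=0$. If $\gamma_{\eps'}(v)=0$, then for small $u\in Z^\perp$,
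\[
2\gamma^L_{\eps'}(u)=\gamma_{\eps'}(v+u)+\gamma_{\eps'}(v-u)\le0.
\]
So $\eps'$ is quasi-split on $L$, and hence split, as $-1\in W(L)$.

For the remaining $\eps'$, Lemma \ref{lem:grad}(b) gives $\ip{\xi}{\cdot}=b\gamma_{\eps'}$ on $c_Z$. Thus $\psi_\xi\omega_{\eps'}$ has a limit along $x\exp(-sv)$, and $\CT_{c_Z}$ is computed by this limit. The dominant part of $\psi_\xi$ comes from a face of its Newton polytope, and is quasi-invariant for $L$. By the uniqueness in Theorem \ref{thm:BA}, its restriction to $T^Z$ is
\[
\psi^L_\xi\prod_{\ip{\alpha}{v}>0}\ \prod_{j=1}^m[-\xi_\alpha-j].
\]

Divide this by $E(\xi)$. The real roots leave $1/E^L(\xi)$. Each positive root with $\ip{\alpha}{v}>0$ leaves
\[
\pm\prod_{j=1}^m\frac{[\xi_\alpha+j]}{[\xi_\alpha-j]}=C\,\frac{a(h_\alpha,\lambda_\alpha)}{a(h_\alpha-1,\lambda_\alpha)}.
\]
Since $2\ip{\rho_Z}{\alpha^\vee}=h_\alpha-h_{-\vt\alpha}$, these roots are a choice of $R_{\rm cx}$ together with $R_{\rm im}^+$, on which $\lambda_\alpha=0$. We conclude that
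\begin{equation}\label{eq:levi}
I_i(\lambda)=\frac{N(\lambda)}{E^L(\xi)}\ n_Z\Res^L_0\Bigl(\psi^L_\xi\sum_{\eps'}C_{\eps'}\,x^{-b\phi_{\eps'}}\omega^L_{\eps'}\Bigr),
\qquad
\phi_{\eps'}=\frac12\sum_{\ip{\beta}{v}>0}\eps'(\beta)\beta.
\end{equation}
The sum is over the $\eps'\in W\eps$ which are split on $L$. The constants $C_{\eps'}$ are independent of $\lambda$, and constant on $W(L)$-orbits.

\begin{lem}\label{lem:d}
Suppose the roots of $L^+$ are mutually orthogonal, and let $\alpha\in L^+$. Then $d_\alpha=|\ip{\phi_{\eps'}}{\alpha^\vee}|$ is $0$ or $1$, and is independent of $\eps'$. In case 2, it is the number $d$ of Theorem \ref{thm:2}.
\end{lem}

\begin{proof}
The number $2\ip{\phi_{\eps'}}{\alpha^\vee}$ is the trace of $\theta_{\eps'}\ad\alpha^\vee$ on the sum of the positive eigenspaces of $\ad v$. Compute it after Cayley transforms in the other roots of $L^+$. Only the imaginary roots then contribute, and in fact only their irreducible component $R'$ containing $\alpha$. The system $R'$ does not depend on $\eps'$, and its grading has real rank one. We may take $v$ close to $\rho_Z$, which restricts on $R'$ to the half-sum of the positive roots orthogonal to $\alpha$.

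An $\alpha$-string of length one or three contributes $0$ to $\ip{\phi_{\eps'}}{\alpha^\vee}$, and a string of length two contributes $\pm1$. There are four possibilities.
\begin{itemize}
\item $\mathfrak{so}(1,2n)$: there is no string of length two.
\item $\mathfrak{sp}(1,n)$, with $\alpha=e_0-e_1$: for $j\ge2$ we have $|v_j|>|v_0|=|v_1|$. The strings $\{e_j+e_0,e_j+e_1\}$ and $\{e_j-e_0,e_j-e_1\}$ therefore have the same sign on $v$, and they cancel.
\item $\mathfrak f_{4(-20)}$, with $\alpha=e_4$ and $v$ near $(5,3,1,0)/2$: the four strings $(1,\pm1,\pm1,*)/2$ cancel in pairs.
\item $\mathfrak{su}(1,n)$, with $\alpha=e_0-e_1$: the total is $\pm\sum_{j\ge2}\operatorname{sgn}(v_j-v_0)$, which is $0$ for $n$ odd and $\pm1$ for $n$ even.
\end{itemize}
So $d_\alpha=1$ exactly when $R'$ is $A_n$ with $n$ even. In case 2, no root of $R'$ is orthogonal to $\alpha$. Thus $R'$ is $A_1$ or $A_2$, the latter exactly for $G=SU(2n+1)$.
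\end{proof}

In the rank one computations below, $x$ is the fundamental character, so that $x^\alpha=x^2$. Also $n=\xi_\alpha$, and $\Res_0$ is the sum of the residues in $\C^*$ with respect to $dx/x$. Suppose $F(1/x)=-F(x)$, and that $\psi_nF$ vanishes at $x=0$. Then
\begin{equation}\label{eq:rk1}
\Res_0(\psi_nF)=\CT_{x=\infty}(\psi_nF)+\CT_{x=0}(\psi_nF)=\CT_{x=\infty}(\Psi_nF).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1} for inner $\theta$]
The first claim is Proposition \ref{prop:linear}. For the second, Lemma \ref{lem:d} shows that the sum in \eqref{eq:levi} is a constant times the product, over $\alpha\in L^+$, of the rank one functions $F=(x^{kd_\alpha}+x^{-kd_\alpha})/\delta_k$. The order of $\psi_nF$ at $0$ is at least $n+k-kd_\alpha>0$. So by \eqref{eq:rk1}, $I_1(\lambda)$ is $C\,N(\lambda)$ times the product of the coefficients of $x^{kd_\alpha}$ in the rank one polynomials $P_{\lambda_\alpha+k(h_\alpha-1)}$. These are the Rogers polynomials
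\[
P_l=\sum_{i+j=l}\frac{a(0,i)\,a(0,j)}{a(0,l)}\,x^{i-j}.
\]
Taking $k=1$ and $\lambda=0$ shows that $d_\alpha\equiv h_\alpha-1\pmod2$. Hence the coefficient vanishes unless $\lambda_\alpha$ is even. The formula now follows from $a(0,kh+l)=a(0,kh)\,a(h,l)$ and $I_1(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} for inner $\theta$]
By Proposition \ref{prop:linear}, we may assume $\vt\lambda=-\lambda$. We have $L=R$ if $-1\in W$. Otherwise $R$ is $A_n$, $D_{2n+1}$ ($n\ge2$) or $E_6$, and $L$ is $A_1^{\lceil n/2\rceil}$, $D_{2n}$ or $D_4$ respectively.

Suppose $d=0$. Then each $\phi_{\eps'}$ is orthogonal to $L$. For $L=R$ this is trivial, and in type $A$ it is Lemma \ref{lem:d}. In the other cases the compact roots of $L$ span $Z^\perp$, and their reflections fix $\phi_{\eps'}$. The split gradings of $L$ form a single orbit, so the sum in \eqref{eq:levi} is $C\omega^L$. Apply Proposition \ref{prop:split} to the components of $L$. Since $k$ is odd, we find
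\begin{equation}\label{eq:I2}
I_2(\lambda)=C\,N(\lambda)\,M(\lambda)\prod_{\alpha\in L^+}
\Bigl(\prod_{\substack{0<|j|\le m\\ j\not\equiv d\ (2)}}[\xi_\alpha-j]\Big/\prod_{j=1}^m[\xi_\alpha-j]\Bigr),
\end{equation}
where $M(\lambda)=\sum_yy^{\lambda+\rho}n_Z(\kappa^L_y)$ does not depend on $k$. Taking $k=1$ shows that $M$ is a multiple of the indicator function of the spherical weights.

Suppose $d=1$. The residue in \eqref{eq:levi} is then a constant times a product of factors
\[
S(n)=\Res_0(\psi_nF),\qquad F=(x+x^{-1})\Big/\prod_{|j|\le m,\ j\text{ even}}[\alpha+j].
\]
The substitution $x\mapsto-x$ shows that $S(n)=0$ for odd $n$. For even $n$, $S(n)$ is a fixed linear combination of the values $\psi_n(q^{j/2})$, with $j$ even and $|j|\le m$. We have $\psi_n(q^{j/2})=\psi_n(q^{-j/2})=\psi_{-n}(q^{j/2})$. So $S$ is a Laurent polynomial in $q^n$, even in $n$, with exponents in $[-m/2,m/2]$. The order of $\psi_nF$ at $0$ is at least $n$, so \eqref{eq:rk1} shows that $S$ vanishes at $n=2,4,\dots,m$. This determines $S$ up to a constant. We again obtain \eqref{eq:I2}, with $M$ the indicator function of the spherical weights.

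Finally, put $z=q^{\xi_\alpha}=q^{\lambda_\alpha}t^{h_\alpha}$. The factor for $\alpha$ in \eqref{eq:I2} is
\[
C\,\frac{(q^{d+1}z;q^2)_{m/2}}{(q^{d-m}z;q^2)_{m/2}}
=C\,\frac{(q^dz;q)_\infty}{(q^dtz,q^{d+1}z/t;q^2)_\infty}.
\]
Dividing by its value at $\lambda=0$ gives the stated formula.
\end{proof}

\section{Outer involutions}\label{sec:outer}

We now work with the maximally split Cartan subalgebra of Section \ref{sec:not}. Let $\varpi$ be a fundamental weight with $\vt\varpi=-\varpi$. In this section $L\subset G$ denotes the centralizer of $\varpi$, and $L'$ its derived group. Then $L'$ is simply connected and $\theta$-stable, and its data $\vt$ and $h_\alpha$ are the restrictions of those of $G$.

\begin{lem}\label{lem:descent}
For dominant $\lambda$, we have in $\Q[[q,t]]$
\[
\lim_{n\to\infty}\bigl(I_i(\lambda+2n\varpi)+I_i(\lambda+(2n+1)\varpi)\bigr)=C\,I_i^{L'}(\lambda),
\]
where $C$ is a unit independent of $\lambda$.
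\end{lem}

\begin{proof}
Work modulo a fixed power of the ideal $(q,t)$, so that all densities are finite sums of characters, and let $n$ be large. Let $\fu$ be the sum of the root spaces with $\ip{\alpha}{\varpi}>0$. The operator
\[
\Ind f=\sum_{w\in W/W_L}w\Bigl(f\Big/\prod_{\ip{\alpha}{\varpi}>0}(1-x^{-\alpha})\Bigr)
\]
is linear over $W$-invariants, and takes $\chi^L_\nu$ to $\chi_\nu$ for dominant $\nu$. We claim that
\begin{equation}\label{eq:asym}
P_{\lambda+n\varpi}\equiv\Ind\Bigl(P^L_{\lambda+n\varpi}\,\frac{(t\fu^*;q)}{(q\fu^*;q)}\Bigr).
\end{equation}
Indeed, the right side is $\chi_{\lambda+n\varpi}$ plus lower terms. Its product with the Macdonald density is $\Ind\bigl(P^L_{\lambda+n\varpi}\,(q\fl,q\fu;q)/(t\fl,t\fu;q)\bigr)$. This contains no $\chi_\nu$ with $\nu<\lambda+n\varpi$: the terms involving $\fu$ have too large a value of $\ip{\nu}{\varpi}$, and for the others we use the orthogonality of $P^L$. The Gram matrix of the characters is the identity modulo $(q,t)$, so \eqref{eq:asym} follows.

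Next, for any character $F$ of $K$, any $L$-dominant $\nu$, and $n$ large,
\begin{equation}\label{eq:stab}
\int_K\chi_{\nu+n\varpi}F=\int_{K\cap L}\chi^L_{\nu+n\varpi}F.
\end{equation}
This is a known stability property of branching (compare \cite{Ki}); we recall the argument. In the flag variety of the parabolic $\fl+\fu$, consider the parabolics which are opposite to their image under $\theta$. They form the open $K_\C$-orbit, with stabilizer $(K\cap L)_\C$. They also form the nonvanishing locus of a $K$-invariant section of the line bundle of weight $2\varpi$. The sections of a homogeneous bundle over this orbit are therefore the increasing union of the global sections of its twists by $2n\varpi$. Now \eqref{eq:stab} follows from the Borel--Weil theorem and Frobenius reciprocity.

Since $\theta$ exchanges $\fu$ with its opposite, we have isomorphisms of $K\cap L$-modules
\[
\fk\cong(\fk\cap\fl)\oplus\fu,\qquad \fp\cong(\fp\cap\fl)\oplus\fu,\qquad \fu\cong\fu^*.
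\]
So on $K\cap L$ we have $\Delta_i=\Delta_i^L\,(q\fu;q)/(t\fu;q)$, and the last factor cancels the one in \eqref{eq:asym}. Thus
\[
\int_KP_{\lambda+n\varpi}\Delta_i\equiv\int_{K\cap L}x^{n\varpi}P^L_\lambda\Delta^L_i.
\]
The character $x^\varpi$ takes the values $\pm1$ on $K\cap L$, and its kernel there is $K\cap L'$. Adding two consecutive values of $n$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2} for outer $\theta$]
Every outer involution of a simple group occurs as $(L',\theta)$ for an inner involution of a larger group $G$. In terms of real forms, the list is as follows.
\[
\begin{array}{c|ccccc}
L'&\mathfrak{sl}_n(\R)&\mathfrak{sl}_n(\mathbb H)&\mathfrak{so}(a,b),\ a,b\text{ odd}&\mathfrak e_{6(6)}&\mathfrak e_{6(-26)}\\\hline
G&\mathfrak{sp}_{2n}(\R)&\mathfrak{so}^*(4n)&\mathfrak{so}(a+1,b+1)&\mathfrak e_{7(7)}&\mathfrak e_{7(-25)}
\end{array}
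\]
If $L'$ is quasi-split, so is $G$. The real roots of $L'$ are mutually orthogonal only for $\mathfrak{sl}_n(\mathbb H)$, $\mathfrak{so}(1,b)$ and $\mathfrak e_{6(-26)}$, and then those of $G$ are too.

If $\vt\lambda\ne-\lambda$ on $L'$, then $\vt(\lambda+n\varpi)\ne-(\lambda+n\varpi)$ for all $n$. So Lemma \ref{lem:descent} gives the first claim of Theorem \ref{thm:1}.

For the product formulas, substitute the formula for $G$ into Lemma \ref{lem:descent}. The factors for roots outside $L'$ tend to units independent of $\lambda$. The other factors form the asserted product for $L'$. This product is multiplied by the number of spherical weights among $\lambda$ and $\lambda+\varpi$. By the case $q=t$ of the lemma, that number is proportional to the indicator function of the spherical weights of $L'$. The constant is fixed by taking $\lambda=0$.
\end{proof}

\end{document}
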